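\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\bR{\mathbb{R}}
\newcommand\bA{\mathbb{A}}
\newcommand\bM{\mathbb{M}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[Hierarchically partially BMO coefficients]{A short proof of the $L_p$-solvability of equations with hierarchically partially BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of H.~Dong's theorem on the $W^{1,2}_p$-solvability, $1<p<\infty$, of nondivergence form parabolic equations with hierarchically partially BMO coefficients, and of its elliptic counterpart. Equations with frozen coefficients are treated by an energy identity and the heat flow in one variable. The perturbation step rests on the lower bound for the maximal function that underlies Gehring's lemma. We use no $L_p$ theory of divergence form equations, no Krylov--Safonov or De Giorgi--Nash estimate, and no sharp functions.
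\end{abstract}

\maketitle

\section{Introduction}

This note concerns the parabolic equation
\begin{equation}
\label{parabolic}
Pu-\lambda u=f,\qquad Pu=-u_t+a^{ij}D_{ij}u+b^iD_iu+cu,
\end{equation}
with $\lambda\ge 0$ and $f\in L_p$. The coefficients are real and measurable, and there are $\delta\in(0,1]$ and $K>0$ such that
\begin{equation}
\label{ellip}
|a^{ij}|\le\delta^{-1},\qquad a^{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad(\xi\in\bR^d),
\end{equation}
and $|b^i|+|c|\le K$. For coefficients that do not depend on $t$, we also treat
\begin{equation}
\label{elliptic}
Lu-\lambda u=f,\qquad Lu=a^{ij}D_{ij}u+b^iD_iu+cu.
\end{equation}

Some condition on $a^{ij}$ beyond \eqref{ellip} is needed for an $L_p$ theory. VMO coefficients were treated by singular integrals in \cite{CFL,BC}. Krylov \cite{Kr07a} then used sharp functions to dispense with regularity in $t$. Kim and Krylov \cite{KK1,KK2} and Kim \cite{Kim07,Kim10} allowed the coefficients to be merely measurable in one space direction, in general for $p>2$.

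Dong \cite{Dong12} reached all $p\in(1,\infty)$ and enlarged the class of coefficients. In his theorem $a^{11}$ may be rough in either $t$ or $x^1$, and any other $a^{ij}$ may be rough in $t,x^1,\ldots,x^{k-1}$, where $k=\max(i,j)$. Small mean oscillation is required in the remaining variables. Roughness of $a^{11}$ in both $t$ and $x^1$ cannot be allowed, even when $d=1$; see \cite{DL26}.

The proof in \cite{Dong12} starts from the $L_p$ theory of divergence form equations with partially BMO coefficients, developed in \cite{Dong10,DK11a}. That theory is extended to the hierarchical class by anisotropic scaling and mean oscillation estimates. It is then transferred to nondivergence form, where a second round of mean oscillation estimates is based on the Krylov--Safonov theorem. The divergence form theory was simplified in \cite{DK11b}, and the survey \cite{Dong20} describes the whole approach. Mean oscillation estimates are also the tool in the recent weighted theory \cite{KR26}. We do not know of an earlier proof of Dong's theorem that avoids this route.

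Here we prove the theorem directly, for every $d$ and $p$. There are two steps.

The first step treats the frozen operator $P_0$, whose coefficients have exactly the dependence described above. For $d\ge2$ they do not depend on $x^d$, so $P_0$ commutes with the heat flow in $x^d$. We run the equation along this flow and test it with a power of $D_d^2u$. The result is a monotone quantity, which bounds $\|D_d^2u\|_{L_p}$ with an explicit constant. The other derivatives follow by applying the $(d-1)$-dimensional estimate on the hyperplanes $x^d=\text{const}$.

The second step is the perturbation. Multiplying by a cutoff function turns the frozen $L_q$ estimate into a reverse H\"older inequality with error terms. The ratio $\|(\bM|U|^q)^{1/q}\|_{L_p}/\|U\|_{L_p}$, where $\bM$ is the maximal operator, tends to infinity as $q\uparrow p$, uniformly in $U$. This absorbs the term that has no small factor. No local comparison problem has to be solved, and all derivatives are handled at once.

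Several ideas are borrowed. The hidden divergence structure of $P_0$, the treatment of one direction at a time, and the use of \eqref{mixed} come from \cite{Dong12}. Comparing two power functions along a harmonic or caloric extension goes back to P.~Stein's proof of the M.~Riesz theorem \cite{PSt}. It is the basis of the heat flow and Bellman function method \cite{NV,CD}. Krylov and Priola \cite{KP} obtained multidimensional estimates from the one-dimensional heat equation by a different, probabilistic argument. The case $d=1$, $a^{11}=a^{11}(x^1)$ of Lemma \ref{lemkey} is an instance of Lamberton's theorem \cite{La}; see \cite{EGH} for quantitative versions. Lemma \ref{lemmax} is E.~M.~Stein's reverse weak type inequality \cite{St69} in integrated form. Our use of it adapts the maximal function proof of Gehring's lemma \cite{Ge,Iw}. What we add is the proof of Lemma \ref{lemkey} and the observation that this Gehring argument carries out the whole BMO perturbation.

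We prove all the theorems of \cite{Dong12} on scalar nondivergence form equations. That paper also contains an extension to systems and auxiliary theorems in divergence form, which are not discussed here.

The results are stated in Section \ref{secmain}. Sections \ref{secmodel} and \ref{secpert} contain the two steps, and Section \ref{secproof} completes the proofs. The classical facts that we use are listed in the Appendix.

\section{Notation and main results}
\label{secmain}

\subsection{Notation}
Points of $\bR^{d+1}$ are written $(t,x)$, with $x=(x^1,\ldots,x^d)$ and $d\ge1$. Functions are real-valued, and $|\cdot|$ is the Euclidean norm of a vector or a matrix. We let $\bA^d_\delta$ be the set of $d\times d$ matrices, symmetric or not, that satisfy \eqref{ellip}. The symbol $N$ stands for constants that may change from line to line.

For $T\in(-\infty,\infty]$ put $\bR^{d+1}_T=(-\infty,T)\times\bR^d$. The space $W^{1,2}_p$ consists of the functions $u$ with $u,u_t,Du,D^2u\in L_p$. When no domain is shown it is $\bR^{d+1}$, and $\|\cdot\|_p$ is the norm of $L_p(\bR^{d+1})$. We write $\cS$ for the Schwartz class on $\bR^{d+1}$, and
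$$
[u]_\lambda=|u_t|+|D^2u|+\sqrt\lambda\,|Du|+\lambda|u|.
$$

A \emph{cylinder} of radius $r$ is a translate of $Q_r=(-r^2,0)\times(-r,r)^d$. Given a cylinder $Q$, we denote by $2Q$ the cylinder with the same midpoint and twice the radius, and by $(g)_Q$ the mean of $g$ over $Q$. The maximal functions are
$$
\bM g(t,x)=\sup_{Q\ni(t,x)}(|g|)_Q,\qquad \bM_qg=\big(\bM(|g|^q)\big)^{1/q}.
$$

\subsection{Main results}
We call a measurable matrix-valued function $\bar a$ on $\bR^{d+1}$ \emph{hierarchical} if
\begin{itemize}
\item $\bar a^{11}$ depends only on $t$, or only on $x^1$;
\item for $(i,j)\ne(1,1)$, the entry $\bar a^{ij}$ depends only on $(t,x^1,\ldots,x^{k-1})$, where $k=\max(i,j)$.
\end{itemize}

\begin{assumption}[$\gamma$]
\label{assump}
There is $R_0>0$ such that every cylinder $Q$ of radius at most $R_0$ admits a hierarchical $\bar a$ with $(|a-\bar a|)_Q\le\gamma$.
\end{assumption}

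\begin{theorem}
\label{thmpar}
Given $p\in(1,\infty)$, there are positive constants $\gamma$ and $N$, depending only on $d,\delta,p$, with the following property. If Assumption \ref{assump} $(\gamma)$ holds, then there is $\lambda_0=\lambda_0(d,\delta,p,K,R_0)\ge0$ such that, for each $T\in(-\infty,\infty]$:

i) Whenever $\lambda\ge\lambda_0$ and $u\in W^{1,2}_p(\bR^{d+1}_T)$,
\begin{multline}
\label{mainest}
\lambda\|u\|_{L_p(\bR^{d+1}_T)}+\sqrt\lambda\,\|Du\|_{L_p(\bR^{d+1}_T)}+\|D^2u\|_{L_p(\bR^{d+1}_T)}\\
+\|u_t\|_{L_p(\bR^{d+1}_T)}\le N\|Pu-\lambda u\|_{L_p(\bR^{d+1}_T)}.
\end{multline}

ii) Whenever $\lambda>\lambda_0$ and $f\in L_p(\bR^{d+1}_T)$, equation \eqref{parabolic} has exactly one solution in $W^{1,2}_p(\bR^{d+1}_T)$.

iii) If $a$ is itself hierarchical and $b=0$, $c=0$, then i) and ii) hold with $\lambda_0=0$.
\end{theorem}

\begin{theorem}
\label{thmell}
In the setting of Theorem \ref{thmpar}, suppose that the coefficients do not depend on $t$. Then:

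i) Whenever $\lambda\ge\lambda_0$ and $u\in W^2_p(\bR^d)$,
$$
\lambda\|u\|_{L_p(\bR^d)}+\sqrt\lambda\,\|Du\|_{L_p(\bR^d)}+\|D^2u\|_{L_p(\bR^d)}\le N\|Lu-\lambda u\|_{L_p(\bR^d)}.
$$

ii) Whenever $\lambda>\lambda_0$ and $f\in L_p(\bR^d)$, equation \eqref{elliptic} has exactly one solution in $W^2_p(\bR^d)$.

iii) If $a$ is itself hierarchical and $b=0$, $c=0$, then i) and ii) hold with $\lambda_0=0$.
\end{theorem}

The hypotheses in \cite{Dong12} compare each $a^{ij}$ with its average over some of the variables, and these averages form a hierarchical matrix. They therefore imply Assumption \ref{assump} $(d^2\gamma)$. In the numbering of the arXiv version of \cite{Dong12}, Theorem \ref{thmpar} contains Theorems 2.2, 2.3, 6.8 and 6.9, and Theorem \ref{thmell} contains Theorems 2.5 and 6.10.

\section{Equations with hierarchical coefficients}
\label{secmodel}

In this section $a$ is hierarchical with values in $\bA^d_\delta$, and
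$$
P_0u=-u_t+a^{ij}D_{ij}u.
$$

\begin{theorem}
\label{thmmodel}
For $q\in(1,\infty)$, $\lambda\ge0$ and $u\in C_0^\infty$,
\begin{equation}
\label{modelest}
\|[u]_\lambda\|_q\le N\|P_0u-\lambda u\|_q.
\end{equation}
The constant $N=N(d,\delta,q)$ stays bounded when $q$ ranges over a compact subset of $(1,\infty)$.
\end{theorem}

Mollifying $a$ preserves our hypotheses, and \eqref{modelest} passes to the limit by dominated convergence. Both sides are also continuous in $\lambda$. So for the rest of the section we assume that $\lambda>0$ and that $a$ has bounded derivatives of all orders.

Put $\rho=1$ if $a^{11}$ depends only on $t$, and $\rho=1/a^{11}(x^1)$ otherwise. Let $d\mu=\rho\,dx\,dt$, and let $\|\cdot\|_{q,\mu}$ be the norm of $L_q(\mu)$. Note that $\delta\le\rho\le\delta^{-1}$. For every pair $(i,j)$, including $(1,1)$, the function $\rho a^{ij}$ is independent of $x^{\max(i,j)}$. Hence $P_0$ and its formal adjoint with respect to $\mu$ are
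$$
P_0v=-v_t+\rho^{-1}D_j(A^{ij}D_iv),\qquad P_0^*v=v_t+\rho^{-1}D_i(A^{ij}D_jv),
$$
where $A^{ii}=\rho a^{ii}$, $A^{ij}=\rho(a^{ij}+a^{ji})$ for $i<j$, and $A^{ij}=0$ for $i>j$. The matrices $A$ and $\rho a$ have the same quadratic form, and $\rho$ is independent of $t$. Thus, for $H\in\{P_0,P_0^*\}$, $q\ge2$ and $w\in\cS$, integration by parts gives
\begin{equation}
\label{energy}
-\int|w|^{q-2}w\,Hw\,d\mu=(q-1)\int|w|^{q-2}a^{ij}D_iwD_jw\,d\mu.
\end{equation}

Next let $\Lambda=\kappa D_d^2$, where $\kappa=1/\rho$ if $d=1$ and $\kappa=1$ if $d\ge2$. Then $\Lambda$ commutes with $H$. Indeed, either $\kappa=1$ and the coefficients of $H$ are independent of $x^d$, or $d=1$, $\kappa=a^{11}(x^1)$ and $H=\mp\partial_t+\Lambda$. In both cases $\kappa\rho$ is independent of $x^d$, and
\begin{equation}
\label{Lambda}
\int g\,\Lambda h\,d\mu=-\int D_dg\,D_dh\,\kappa\,d\mu,\qquad a^{ij}\xi_i\xi_j\ge\delta\kappa\,\xi_d^2.
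\end{equation}

The following lemma is the heart of the proof.

\begin{lemma}
\label{lemkey}
Let $q\in(1,\infty)$ and $M=\delta^{-1}2^{\bar q/2}\sqrt{\bar q-1}$, where $\bar q=\max(q,q/(q-1))$. If $u\in\cS$ and $f=P_0u-\lambda u$, then
\begin{equation}
\label{key}
\lambda\|u\|_{q,\mu}\le\|f\|_{q,\mu},\qquad \|\Lambda u\|_{q,\mu}\le M\|f\|_{q,\mu}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $q\ge2$.} We prove \eqref{key} with $f=Hu-\lambda u$ for both $H=P_0$ and $H=P_0^*$. The first bound follows from \eqref{energy} with $w=u$ and H\"older's inequality.

For the second, let $e^{s\Lambda}$ be the flow of Proposition \ref{propsmooth} ii), and set
$$
w=e^{s\Lambda}\Lambda u,\qquad F=e^{s\Lambda}f,\qquad s\ge0.
$$
Since $H$ commutes with the flow, $Hw-\lambda w=\Lambda F$ for each $s$. Multiply this by $-|w|^{q-2}w$ and integrate against $\mu$. By \eqref{energy} and \eqref{Lambda}, after dropping the nonnegative term with $\lambda$,
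$$
\delta\int|w|^{q-2}|D_dw|^2\kappa\,d\mu\le\int|w|^{q-2}D_dw\,D_dF\,\kappa\,d\mu.
$$
The Cauchy--Schwarz inequality now yields
\begin{equation}
\label{subord}
I(s):=\int|w|^{q-2}|D_dw|^2\kappa\,d\mu\le\delta^{-2}\int|w|^{q-2}|D_dF|^2\kappa\,d\mu.
\end{equation}

Consider the $\bR^2$-valued function $Z=(w,MF)$, which satisfies $Z_s=\Lambda Z$. By \eqref{Lambda},
\begin{equation}
\label{decayw}
-\frac d{ds}\int|w|^q\,d\mu=q(q-1)I(s).
\end{equation}
The Hessian of $z\mapsto|z|^q$ on $\bR^2$ is at least $q|z|^{q-2}$ times the identity. Using this, then $|Z|\ge|w|$, and then \eqref{subord}, we get
\begin{align}
-\frac d{ds}\int|Z|^q\,d\mu&\ge q\int|Z|^{q-2}|D_dZ|^2\kappa\,d\mu\notag\\
&\ge qM^2\int|w|^{q-2}|D_dF|^2\kappa\,d\mu\ge2^qq(q-1)I(s).
\label{decayZ}
\end{align}
By \eqref{decayw} and \eqref{decayZ}, the quantity
$$
E(s)=\|Z(s)\|_{q,\mu}^q-2^q\|w(s)\|_{q,\mu}^q
$$
is nonincreasing.

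The maximum principle gives $|w(s)|\le\sup|\Lambda u|$. As $\Lambda$ is symmetric and nonpositive in $L_2(\mu)$, the spectral theorem gives $\|w(s)\|_{2,\mu}\le s^{-1}\|u\|_{2,\mu}$. So $\|w(s)\|_{q,\mu}\to0$ as $s\to\infty$, and therefore $E(0)\ge0$. That is,
$$
2\|\Lambda u\|_{q,\mu}\le\|Z(0)\|_{q,\mu}\le\|\Lambda u\|_{q,\mu}+M\|f\|_{q,\mu},
$$
which is the second bound.

\emph{The case $q<2$.} Given $g\in C_0^\infty$, Proposition \ref{propsmooth} i) provides $v\in\cS$ with $P_0^*v-\lambda v=g$. Since $\Lambda$ is symmetric and commutes with $P_0$,
$$
\int g\,u\,d\mu=\int f\,v\,d\mu,\qquad \int g\,\Lambda u\,d\mu=\int f\,\Lambda v\,d\mu.
$$
Estimate $v$ and $\Lambda v$ in $L_{\bar q}(\mu)$ by the first case, and take the supremum over $g$ with $\|g\|_{\bar q,\mu}\le1$. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmodel}]
Let $f=P_0u-\lambda u$. By Lemma \ref{lemkey},
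\begin{equation}
\label{last}
\lambda\|u\|_q+\|D_d^2u\|_q\le N\|f\|_q.
\end{equation}
It is enough to show that $\|D^2u\|_q\le N\|f\|_q$, because $u_t$ is then estimated from the equation and $Du$ by \eqref{interp}. We use induction on $d$. For $d=1$ the claim is contained in \eqref{last}.

Let $d\ge2$. For fixed $x^d$, read the equation as
$$
-u_t+\sum_{i,j<d}a^{ij}D_{ij}u-\lambda u=f-\sum_{\max(i,j)=d}a^{ij}D_{ij}u.
$$
The matrix on the left is hierarchical in dimension $d-1$, with values in $\bA^{d-1}_\delta$. Apply the induction hypothesis, raise to the power $q$, and integrate in $x^d$. Together with \eqref{mixed}, this gives for $\varepsilon\in(0,1)$
\begin{align*}
\|D^2u\|_q&\le N\|f\|_q+N\sum_{i=1}^d\|D_{id}u\|_q\\
&\le N\|f\|_q+N\varepsilon\|D^2u\|_q+N\varepsilon^{-1}\|D_d^2u\|_q.
\end{align*}
Choose $\varepsilon$ with $N\varepsilon\le1/2$ and use \eqref{last}. The constants in \eqref{key}, \eqref{interp} and \eqref{mixed} are locally bounded in $q$, and hence so is the final one.
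\end{proof}

\section{Perturbation of the coefficients}
\label{secpert}

Fix $p\in(1,\infty)$, and fix $p_0=p_0(d,p)\in(1,p)$ with $1/p_0-1/p<1/(d+2)$. We begin by localizing Theorem \ref{thmmodel}. It is important that the constant below does not depend on $q$.

\begin{lemma}
\label{lemlocal}
Let $P_0$ be as in Theorem \ref{thmmodel}. Let $q\in[p_0,p]$, $\lambda\ge0$, $u\in C_0^\infty$ and $U=[u]_\lambda$. Then, for every cylinder $Q$,
$$
(U^q)_Q^{1/q}\le N(|P_0u-\lambda u|^q)_{2Q}^{1/q}+N(U^{p_0})_{2Q}^{1/p_0},\qquad N=N(d,\delta,p).
$$
\end{lemma}

\begin{proof}
Parabolic scaling preserves the hypotheses, so we may assume that $Q$ has radius $1$. Put $m=(U^{p_0})_{2Q}^{1/p_0}$. We claim that some affine function $\ell=\ell(x)$ satisfies
\begin{gather}
\|u-\ell\|_{L_p(2Q)}+\|D(u-\ell)\|_{L_p(2Q)}\le Nm,\label{ell1}\\
\lambda|\ell|+\sqrt\lambda\,|D\ell|\le Nm\quad\text{in }2Q.\label{ell2}
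\end{gather}
The function $\ell$ of Proposition \ref{propsob} satisfies \eqref{ell1}, and in $2Q$
$$
|\ell|\le N(|u|+|Du|)_{2Q},\qquad |D\ell|\le(|Du|)_{2Q}.
$$
If $\lambda\le1$, these bounds imply \eqref{ell2}. If $\lambda>1$, they imply $|\ell|+|D\ell|\le Nm$. In that case \eqref{ell1} remains true with $\ell$ replaced by $0$, for which \eqref{ell2} is trivial. This proves the claim.

Let $v=u-\ell$, and take a standard cutoff function $\zeta\in C_0^\infty(2Q)$ equal to $1$ on $Q$. Then
$$
(P_0-\lambda)(\zeta v)=\zeta(P_0u-\lambda u)+\lambda\zeta\ell+(a^{ij}+a^{ji})D_i\zeta D_jv+vP_0\zeta.
$$
By \eqref{ell1} and \eqref{ell2}, the last three terms have $L_q$ norm at most $Nm$. Also $U\le[\zeta v]_\lambda+Nm$ in $Q$. It remains to apply Theorem \ref{thmmodel} to $\zeta v$.
\end{proof}

The next lemma supplies a large factor.

\begin{lemma}
\label{lemmax}
If $1\le q<p$ and $U$ is a bounded measurable function with compact support, then
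$$
\|\bM_qU\|_p^p\ge2^{-d-2}\frac p{p-q}\,\|U\|_p^p.
$$
\end{lemma}

\begin{proof}
Let $g=|U|^q$ and $h>0$. Consider the parabolic dyadic cylinders, each of which splits into $2^{d+2}$ cylinders of half the radius. The maximal ones among those with $(g)_Q>h$ are disjoint and lie in $\{\bM g>h\}$. They cover $\{g>h\}$ up to a null set, and by maximality they satisfy $(g)_Q\le2^{d+2}h$. Thus
$$
\int_{\{g>h\}}g\,dx\,dt\le2^{d+2}h\,|\{\bM g>h\}|.
$$
Multiply by $h^{r-2}$, where $r=p/q$, and integrate over $h>0$. The result is
$$
\frac1{r-1}\|g\|_r^r\le\frac{2^{d+2}}r\|\bM g\|_r^r,
$$
which is the assertion.
\end{proof}

The matrix $\bar a$ in Assumption \ref{assump} need not be elliptic, even if its entries are partial averages of the $a^{ij}$. This is easy to correct.

\begin{lemma}
\label{lemell}
Let $a$ take values in $\bA^d_\delta$ and let $\bar a$ be hierarchical. Then there is a hierarchical $\tilde a$ with values in $\bA^d_{\delta/2}$ such that $|a-\tilde a|\le N(d,\delta)|a-\bar a|$.
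\end{lemma}

\begin{proof}
Let $G_k$ be the set where the upper left $k\times k$ block of $\bar a$ belongs to $\bA^k_{\delta/2}$. Then $G_1\supset\cdots\supset G_d$. The indicator of $G_k$ depends only on the variables allowed for the entries with $\max(i,j)=k$. Set $\tilde a^{ij}=\bar a^{ij}$ on $G_{\max(i,j)}$, and elsewhere let $\tilde a^{ij}$ be the $(i,j)$ entry of the identity matrix. Then $\tilde a$ is hierarchical.

At each point $\tilde a$ is block diagonal, with one block in some $\bA^k_{\delta/2}$ and one identity block, either of which may be absent. So $\tilde a\in\bA^d_{\delta/2}$. On $G_d$ we have $\tilde a=\bar a$. Off $G_d$ we have $|a-\bar a|\ge\delta/2$, while $|a-\tilde a|\le N$.
\end{proof}

\begin{proposition}
\label{propsmall}
There are positive constants $\gamma$ and $N$, depending only on $d,\delta,p$, with the following property. Suppose that Assumption \ref{assump} $(\gamma)$ holds and that $Q^0$ is a cylinder of radius $R_0$. Then, for all $\lambda\ge0$ and $u\in C_0^\infty(Q^0)$,
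$$
\|[u]_\lambda\|_p\le N\|-u_t+a^{ij}D_{ij}u-\lambda u\|_p.
$$
\end{proposition}

\begin{proof}
Write $U=[u]_\lambda$ and $f=-u_t+a^{ij}D_{ij}u-\lambda u$. Let $q\in[p_0,p)$ be a number to be chosen, and put $q_1=(p+q)/2$ and $\theta=1/q-1/q_1>0$.

Given a cylinder $Q$, apply Assumption \ref{assump} to $2Q$ if the radius of $2Q$ is at most $R_0$, and to $Q^0$ otherwise. In either case Lemma \ref{lemell} yields a hierarchical $\tilde a$ with values in $\bA^d_{\delta/2}$ such that
$$
(1_{Q^0}|a-\tilde a|)_{2Q}\le N\gamma.
$$
Since $|a-\tilde a|\le N$ and $u$ is supported in $Q^0$, H\"older's inequality gives
$$
\big(|(\tilde a^{ij}-a^{ij})D_{ij}u|^q\big)_{2Q}^{1/q}\le N\gamma^\theta(U^{q_1})_{2Q}^{1/q_1}.
$$
Apply Lemma \ref{lemlocal} to the operator with coefficients $\tilde a$, and take the supremum over all $Q$ containing a given point. We obtain
$$
\bM_qU\le N\big(\bM_{p_0}U+\bM_qf+\gamma^\theta\bM_{q_1}U\big),
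$$
where $N=N(d,\delta,p)$ is independent of $q$.

Now take $L_p$ norms. Use Lemma \ref{lemmax} on the left. On the right use the Hardy--Littlewood theorem, which applies because $p_0,q,q_1<p$. This gives
$$
\Big(\frac{2^{-d-2}p}{p-q}\Big)^{1/p}\|U\|_p\le N_1\|U\|_p+N_2\|f\|_p+N_2\gamma^\theta\|U\|_p,
$$
with $N_1=N_1(d,\delta,p)$ and $N_2=N_2(d,\delta,p,q)$. First fix $q$ so close to $p$ that the factor on the left is at least $N_1+2$. Then choose $\gamma$ with $N_2\gamma^\theta\le1$. As $\|U\|_p$ is finite, we conclude that $\|U\|_p\le N_2\|f\|_p$.
\end{proof}

\section{Proofs of Theorems \ref{thmpar} and \ref{thmell}}
\label{secproof}

The remaining arguments are standard. We include them for completeness.

\begin{proof}[Proof of Theorem \ref{thmpar}]
Take $\gamma$ from Proposition \ref{propsmall}.

\emph{The estimate for $T=\infty$.} By density we may assume that $u\in C_0^\infty$. Fix $\zeta\in C_0^\infty(Q_{R_0})$ with $\|\zeta\|_p=1$, and put
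$$
f=Pu-\lambda u,\quad \eta=|\zeta|+|\zeta_t|+|D\zeta|+|D^2\zeta|,\quad V=|Du|+(1+\sqrt\lambda)|u|.
$$
Let $\zeta_z$ and $\eta_z$ be the translates of $\zeta$ and $\eta$ by $z\in\bR^{d+1}$. The product rule gives
\begin{gather*}
|\zeta_z|\,[u]_\lambda\le[\zeta_zu]_\lambda+2\eta_zV,\\
|(-\partial_t+a^{ij}D_{ij}-\lambda)(\zeta_zu)|\le|\zeta_zf|+N(d,\delta,K)\,\eta_zV.
\end{gather*}
Apply Proposition \ref{propsmall} to $\zeta_zu$, raise to the power $p$, and integrate in $z$. We get
$$
\|[u]_\lambda\|_p\le N(d,\delta,p)\|f\|_p+N_3\|V\|_p,\qquad N_3=N_3(d,\delta,p,K,R_0).
$$
If $\lambda\ge1$, then $V\le2\lambda^{-1/2}[u]_\lambda$. So the last term can be absorbed when $\lambda\ge\lambda_0:=\max(1,16N_3^2)$, and \eqref{mainest} follows.

\emph{Solvability.} Let $\lambda\ge\lambda_0$. For $\tau\in[0,1]$, the operators $\tau P+(1-\tau)(\Delta-\partial_t)$ satisfy our hypotheses with the same constants. They therefore obey \eqref{mainest} on $\bR^{d+1}$, uniformly in $\tau$.

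The operator $\Delta-\partial_t-\lambda$ maps $\cS$ onto $\cS$, by the Fourier transform. In view of \eqref{mainest}, it is a bijection from $W^{1,2}_p$ to $L_p$. Its inverse is convolution with an integrable kernel supported in $\{t\ge0\}$. Hence, for finite $T$, it is also a bijection between the closed subspaces $X\subset W^{1,2}_p$ and $Y\subset L_p$ of functions vanishing for $t<T$.

The method of continuity, applied to both pairs of spaces, shows that $P-\lambda$ is a bijection $W^{1,2}_p\to L_p$ and a bijection $X\to Y$. This proves ii) for $T=\infty$. Extending $f$ by zero, we also get existence for finite $T$.

\emph{The estimate for finite $T$.} Extend $u\in W^{1,2}_p(\bR^{d+1}_T)$ to $W^{1,2}_p$ by even reflection across $t=T$. Let $v\in W^{1,2}_p$ solve
$$
Pv-\lambda v=1_{t<T}(Pu-\lambda u).
$$
Then $(P-\lambda)(u-v)\in Y$, so $u-v\in X$. Thus \eqref{mainest} for $u$ on $\bR^{d+1}_T$ follows from \eqref{mainest} for $v$ on $\bR^{d+1}$. Uniqueness is a consequence, and i) and ii) are proved.

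In the situation of iii), all the operators in the homotopy have hierarchical coefficients. Theorem \ref{thmmodel} then replaces the first step, and the other two steps work for every $\lambda>0$. Letting $\lambda\downarrow0$ gives \eqref{mainest} for $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmell}]
Take a nonzero $\phi\in C_0^\infty(\bR)$, and apply \eqref{mainest} with $T=\infty$ to $\phi(t/n)u(x)$. Divide by $n^{1/p}\|\phi\|_{L_p(\bR)}$ and let $n\to\infty$. The term containing $\phi'$ disappears, and we obtain i). The method of continuity, starting from $\Delta-\lambda$, gives ii). The same argument yields iii) from Theorem \ref{thmpar} iii).
\end{proof}

\begin{remark}
The matrix $\bar a$ in Assumption \ref{assump} may be taken hierarchical with respect to an orthonormal coordinate system in $\bR^d$ that depends on $Q$, in the spirit of \cite{Kr09}. Indeed, Theorem \ref{thmmodel} and Lemma \ref{lemell} can be applied in those coordinates, with $\delta/d$ in place of $\delta$. The rest of the proof is unchanged.
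\end{remark}

\appendix

\section{Classical results}

Apart from basic functional analysis and the Hardy--Littlewood bound $\|\bM g\|_r\le N(d,r)\|g\|_r$ for $r>1$, we have used only the three statements below. None of them involves rough coefficients.

\begin{proposition}
Let $q\in(1,\infty)$, $u\in C_0^\infty$, $\lambda\ge0$, $\varepsilon>0$ and $i<d$. Then
\begin{gather}
\sqrt\lambda\,\|Du\|_q\le N(d)\big(\|D^2u\|_q+\lambda\|u\|_q\big),\label{interp}\\
\|D_{id}u\|_q\le N(q)\big(\varepsilon\|D_i^2u\|_q+\varepsilon^{-1}\|D_d^2u\|_q\big),\label{mixed}
\end{gather}
where $N(q)$ is locally bounded on $(1,\infty)$.
\end{proposition}

The first inequality follows from Taylor's formula. The second is the Calder\'on--Zygmund inequality for the Laplacian in the $(x^i,x^d)$-plane \cite[Chapter III]{St70}, after a dilation in $x^i$.

\begin{proposition}
\label{propsob}
Let $1<p_0<p<\infty$ with $1/p_0-1/p<1/(d+2)$. Let $Q$ be a cylinder of radius $2$ with midpoint $(t_0,x_0)$. For $u\in C_0^\infty$ put $\ell(x)=(u)_Q+(x-x_0)\cdot(Du)_Q$. Then
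$$
\|u-\ell\|_{L_p(Q)}+\|D(u-\ell)\|_{L_p(Q)}\le N(d,p_0,p)\big\||u_t|+|D^2u|\big\|_{L_{p_0}(Q)}.
$$
\end{proposition}

With the additional term $N\|u-\ell\|_{L_{p_0}(Q)}$ on the right, this is the parabolic embedding theorem \cite[Lemma II.3.3]{LSU}. That term is removed by the usual compactness argument, since a function $v$ with $v_t=0$, $D^2v=0$, $(v)_Q=0$ and $(Dv)_Q=0$ vanishes. See also \cite[Lemma 5.4]{Kr07b}.

\begin{proposition}
\label{propsmooth}
Suppose that $\alpha^{ij}(t,x)$, $\beta^i(t,x)$ and $\kappa(x^d)$ are bounded together with all their derivatives, that $\alpha$ is uniformly elliptic, and that $\inf\kappa>0$.

i) For $\lambda>0$ and $g\in C_0^\infty$, the equation
$$
v_t+\alpha^{ij}D_{ij}v+\beta^iD_iv-\lambda v=g
$$
has a solution $v\in\cS$.

ii) Let $\Lambda=\kappa D_d^2$. For $h\in\cS$, the problem $w_s=\Lambda w$, $w(0)=h$ has a unique solution $w(s)=e^{s\Lambda}h$ in $C^\infty([0,\infty);\cS)$, and $|w(s)|\le\sup|h|$.
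\end{proposition}

Solutions with bounded derivatives of all orders are provided by the theory of equations with smooth coefficients \cite[Chapters 8 and 9]{Kr96}. In ii), the variables other than $x^d$ are parameters. The maximum principle shows that the solutions decay rapidly. One uses the barrier $N\exp(-\varepsilon\sqrt{1+t^2+|x|^2})$ with small $\varepsilon$ in i), and the barriers $Ne^{Ns}(1+t^2+|x|^2)^{-k}$ in ii). The derivatives inherit the decay by interpolation. By uniqueness, $e^{s\Lambda}$ commutes with every continuous operator on $\cS$ that commutes with $\Lambda$.

\end{document}
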